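# Cutoff for riffle shuffles on the acyclic orientations of every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuffle a deck of $n$ cards, but observe only the relative order of the pairs of cards joined by an edge of a graph $G$. Under inverse $a$-shuffles this gives a hyperplane walk on the acyclic orientations of $G$, introduced by Athanasiadis and Diaconis. We determine its mixing time for every graph. There is a total variation cutoff as soon as the number of edges tends to infinity. It occurs at time $\frac12\log_a I$, where $I$ is the sum of the squares of the core numbers of the nodes. The error in this formula is at most $\frac12\log_a\log I+O(1)$, which is best possible, and it is bounded for regular graphs. The complete graph gives the $\frac32\log_2 n$ of Bayer and Diaconis.

## 1. Introduction

About $\frac32\log_2 n$ riffle shuffles are needed to mix $n$ cards [3]. Fewer may be enough for a given feature of the deck, and a number of features have been analyzed one at a time [8, Chapter 4]. Athanasiadis and Diaconis [2] singled out a large family of features which evolve as Markov chains, one for each subarrangement of the braid arrangement. Such a feature is specified by a graph $G$ whose nodes are the cards, and it records which end of each edge comes first in the deck. They found the eigenvalues of these chains and showed that $\log_a m+O(1)$ inverse $a$-shuffles suffice if $G$ has $m$ edges. Here are two examples.

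**Example 1.1** (Nearby Cards). Join cards $i$ and $j$ when $0<|i-j|\le k$. One then sees the relative order of any $k+1$ consecutively numbered cards. For $k=1$ this is a descent set, and for $k=n-1$ it is the whole deck. ∎

**Example 1.2** (Reference Cards). Mark $k\le n/2$ cards and compare each of them with each unmarked card. The graph is $K_{k,n-k}$. For $k=1$ one sees the set of cards lying above a given card. ∎

This paper finds the true number of shuffles for all these features at once. The *core number* $\kappa(v)$ of a node $v$ is the largest $k$ such that $v$ belongs to a subgraph of minimum degree at least $k$. We prove that the walk has a cutoff at time
$$\tfrac12\log_a I(G),\qquad\text{where}\qquad I(G)=\sum_v\kappa(v)^2 .$$
In both examples the answer is $\log_a(k\sqrt n)$, to first order.

The analysis of the whole deck in [3] rests on a closed formula for the law after $t$ shuffles. For a general graph even the stationary probabilities are numbers of linear extensions of arbitrary posets, and we make no attempt to evaluate them. Both of our general bounds are proved by inserting the cards one at a time. The upper bound deforms a sample from the stationary distribution into a shuffle. The lower bound uses an entropy count to show that the orientation already seen nearly identifies the cards between which the next card falls.

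Section 2 describes the chain and earlier work, and collects some tools. The results are stated and proved in Section 3. Section 4 treats examples, including forests which show that the error term cannot be improved. Section 5 lists what remains open.

## 2. Background

Throughout, $G$ is a simple graph on the node set $[n]$, with $m\ge1$ edges and maximum degree $\Delta$. Logarithms without a base are natural.

### 2.1. Inverse shuffles on acyclic orientations

We say that $j$ *precedes* $v$ in an orientation if the edge $\{j,v\}$ is directed towards $j$. A point $x\in\mathbb R^n$ with distinct coordinates defines an acyclic orientation $\mathfrak o(x)$, in which $j$ precedes a neighbor $v$ when $x_j<x_v$. Every acyclic orientation arises in this way. Let $\pi$ be the law of $\mathfrak o(u)$, where $u$ is uniform on $[0,1)^n$.

An *inverse $q$-shuffle* gives the nodes independent uniform labels $\ell_v\in\{0,\dots,q-1\}$. An edge whose ends have different labels is directed towards the smaller label. The other edges keep their direction. Let $K_q$ be the transition matrix. For $c\in[0,1)^n$ with distinct coordinates,
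$$\mathfrak o(\ell+c)\ \text{ has law }\ K_q(\mathfrak o(c),\cdot). \tag{2.1}$$
Taking $c$ uniform shows that $\pi$ is stationary. Reading successive labels as digits shows that $K_qK_{q'}=K_{qq'}$. Thus $t$ inverse $a$-shuffles amount to one inverse $a^t$-shuffle.

We measure convergence from the worst start and from a typical start by
$$d(q)=\max_{\mathfrak o}\|K_q(\mathfrak o,\cdot)-\pi\|_{\rm TV},\qquad \bar d(q)=\sum_{\mathfrak o}\pi(\mathfrak o)\,\|K_q(\mathfrak o,\cdot)-\pi\|_{\rm TV}.$$
Neither quantity increases when $q$ is replaced by a multiple of $q$. For an integer $a\ge2$, put
$$t_{\rm mix}(\varepsilon)=\min\{t\ge0:d(a^t)\le\varepsilon\}.$$
A sequence of graphs has a *cutoff* if $t_{\rm mix}(\varepsilon)/t_{\rm mix}(1-\varepsilon)\to1$ for every $\varepsilon\in(0,\frac12)$.

This chain is a walk of the kind studied in [4, 5], on the graphical arrangement of $G$. By [2, Section 5B], its eigenvalues are the numbers $a^{-i}$, their multiplicities are the unsigned coefficients of the chromatic polynomial, and $d(q)\le m/q$. As far as we know, this is the best previous bound for general graphs.

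Sharper results concern special graphs or other distances. The complete graph is treated in [3], and with other rules for cutting the deck in [13, 14]. Diaconis and Fulman [7] showed that $\log_a n+O(1)$ shuffles suffice for the descent set, and that $\frac12\log_a n+O(1)$ is the right number for the number of descents. Single cards and decks with repeated cards are studied in [1, 6]. Nestoridi [11] treats separation distance for hyperplane walks.

### 2.2. Core numbers

We use three standard facts about cores [12].

First, $V_k=\{v:\kappa(v)\ge k\}$ induces a subgraph of minimum degree at least $k$, if it is nonempty.

Second, the nodes can be ordered so that each $v$ has at most $\kappa(v)$ earlier neighbors. To do this, repeatedly delete a node of minimum degree and reverse the order of deletion. In particular $m\le\sum_v\kappa(v)\le 2m$.

Third, if $k=\max_v\kappa(v)$, then $|V_k|>k$. Hence $k^2\le2m$.

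Writing $I=I(G)$, we conclude that
$$\max(m,\ m^2/n)\le I\le(2m)^{3/2},\qquad \max_v\kappa(v)\le I^{1/3}. \tag{2.2}$$

### 2.3. Distances

We write $H$ for Shannon entropy and ${\rm KL}$ for relative entropy. Pinsker's inequality states that $\|P-Q\|_{\rm TV}^2\le\frac12{\rm KL}(P\|Q)$. For laws with densities $p$ and $p'$, let $h(P,Q)=1-\int\sqrt{pp'}$. Then $h(P,Q)\ge\frac12\|P-Q\|_{\rm TV}^2$.

The next lemma is a finite form of the classical Hellinger criterion for singularity; see [9, Chapter IV].

**Lemma 2.1.** *Let $P$ and $Q$ be two laws for a sequence $(Z_1,\dots,Z_n)$, with densities with respect to a product measure. Let $h_v$ be the value of $h$ for the two conditional laws of $Z_v$ given $Z_1,\dots,Z_{v-1}$. For every $x>0$,*
$$1-\|P-Q\|_{\rm TV}\le P\Big(\sum_v h_v<x\Big)+e^{-x}.$$

*Proof.* Let $p_v,p'_v$ be the conditional densities and $p,p'$ their products. Write $\sqrt{p_vp'_v}=(1-h_v)f_v$, where $f_v$ is a conditional probability density. The left side of the inequality is $\int\min(p,p')$. On the set where $\sum h_v<x$, bound the integrand by $p$. Elsewhere bound it by $\sqrt{pp'}\le e^{-x}\prod_vf_v$, and note that $\prod_v f_v$ integrates to one. ∎

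## 3. Main results

**Theorem 3.1.** *Let $0<\varepsilon<\frac12$.*

(i) *There is a constant $C$, depending only on $\varepsilon$, such that for every graph $G$ and every $a\ge2$,*
$$\tfrac12\log_aI-C\ \le\ t_{\rm mix}(1-\varepsilon)\ \le\ t_{\rm mix}(\varepsilon)\ \le\ \tfrac12\log_a(I\log I)+C.$$
*In particular, for fixed $a$, every sequence of graphs with $m\to\infty$ has a cutoff at time $\frac12\log_aI$.*

(ii) *If $\Delta\le Bm/n$, then $t_{\rm mix}(\varepsilon)$ and $t_{\rm mix}(1-\varepsilon)$ differ from $\log_a(m/\sqrt n)$ by at most a constant depending only on $\varepsilon$ and $B$.*

This follows from three estimates for a single shuffle. The second one shows that the lower bounds hold from most starting orientations.

**Theorem 3.2.** *The following hold for every graph $G$.*

(i) *There is an absolute constant $C_0$ such that $d(q)\le C_0\sqrt{I\log q}\,/q$ for all $q\ge2$.*

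(ii) *For each $\varepsilon>0$ there is $b>0$, depending only on $\varepsilon$, such that $\bar d(q)\ge1-\varepsilon$ for all $q\le b\sqrt I$.*

(iii) *If $q_0\ge8\Delta$, then $d(q_0q_1)\le\sqrt{6n}/q_1$ for all $q_1\ge1$.*

*Proof of Theorem 3.1.* The lower bounds follow from Theorem 3.2 (ii), applied with $\varepsilon/2$, and from $I\ge m^2/n$. Since $I\ge2$, the bound of Theorem 3.2 (i) is at most $\varepsilon$ once $q\ge C'\sqrt{I\log I}$, with $C'$ depending only on $\varepsilon$. This gives the upper bound in part (i), and cutoff follows because $I\ge m$. For part (ii), apply Theorem 3.2 (iii) with the least powers of $a$ satisfying $q_0\ge8\Delta$ and $q_1\ge\sqrt{6n}/\varepsilon$. ∎

The three parts of Theorem 3.2 are proved in Parts A, B and C below.

### A. The upper bound

Number the nodes so that the set $N(v)$ of neighbors $j<v$ has size $r_v\le\kappa(v)$. Let $y_1,\dots,y_n$ be independent and uniform on $[0,1)$, so that $\mathfrak o(y)$ has law $\pi$. We will move $y$ to a nearly uniform point $u$ for which the shuffle with labels $\lfloor qu_v\rfloor$ usually produces $\mathfrak o(y)$. The map from $y$ to $u$ is triangular, as in the transport of Knothe and Rosenblatt. We begin with an estimate that controls how displacements accumulate.

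For $r_v\ge1$ let $\rho_v=1/(4r_v)$. A *descending path* of length $k$ from $j$ is a sequence $j=j_0,j_1,\dots,j_k$ with $j_{i+1}\in N(j_i)$. It is *tight* if $|y_{j_i}-y_{j_{i+1}}|<\rho_{j_i}$ for all $i<k$. Let $D_j$ be the largest length of a tight path from $j$. For $j\in N(v)$, let $g_{jv}$ be the distance from $y_j$ to the set
$$\{0,1\}\cup\{y_i:i\in N(v),\ i\ne j\}.$$

**Lemma 3.3.** *For $j\in N(v)$, $k\ge0$ and $x>0$,*
$$P(D_j\ge k)\le2^{-k},\qquad P(D_j\ge k,\ g_{jv}<x)\le2x\,r_v(1+2k)2^{-k}.$$

*Proof.* Suppose constraints of the form $|y_i-y_{i'}|<\rho$ are indexed by the edges of a tree. Integrating out leaves shows that they all hold with probability at most the product of the numbers $2\rho$. This remains true conditionally on any one coordinate.

Give a descending path the weight $\prod_{i<k}2\rho_{j_i}=\prod_{i<k}(2r_{j_i})^{-1}$. The paths of length $k$ from any given node have total weight at most $2^{-k}$. This proves the first inequality. It also shows that the event that $D_j\ge k$ and $y_j$ is within $x$ of $\{0,1\}$ has probability at most $2x2^{-k}$.

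Now fix $w\in N(v)\setminus\{j\}$ and add the constraint $|y_w-y_j|<x$. For a path avoiding $w$, the constraints still form a tree, so these paths contribute at most $2x2^{-k}$. For a path with $j_i=w$, drop the constraint between $j_{i-1}$ and $j_i$ to obtain a tree again. Summing over the two remaining pieces of the path gives at most $2x\,2^{-(i-1)}2^{-(k-i)}$. Sum over $1\le i\le k$ and over $w$. ∎

*Proof of Theorem 3.2 (i).* Fix a starting orientation $\mathfrak o$. We define $u_1,u_2,\dots$ in turn. Suppose that $u_1,\dots,u_{v-1}$ have been defined as functions of $y_1,\dots,y_{v-1}$. For $j\in N(v)$ let
$$\tau_{jv}=\begin{cases}\lfloor qu_j\rfloor/q&\text{if $j$ precedes $v$ in }\mathfrak o,\\ (\lfloor qu_j\rfloor+1)/q&\text{otherwise.}\end{cases}$$
After the shuffle with labels $\lfloor qu_i\rfloor$, node $j$ will precede $v$ exactly when $u_v\ge\tau_{jv}$. Put
$$\delta_{jv}=\tau_{jv}-y_j,\qquad s_{jv}=\min(\rho_v,\ g_{jv}/2),$$
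and call $j$ *free* for $v$ if $|\delta_{jv}|\le s_{jv}/2$. Define $u_v=\varphi_v(y_v)$, where
$$\varphi_v(z)=z+\sum_{j\text{ free for }v}\delta_{jv}\Big(1-\frac{|z-y_j|}{s_{jv}}\Big)_+ .$$
The intervals $(y_j-s_{jv},\,y_j+s_{jv})$, for $j\in N(v)$, are disjoint and lie in $(0,1)$. Hence $\varphi_v$ is an increasing bijection of $[0,1)$, with slopes in $[\frac12,\frac32]$. It sends $y_j$ to $\tau_{jv}$ if $j$ is free, and fixes $y_j$ otherwise.

We claim that $|u_v-y_v|\le D_v/q$. Indeed, if $u_v\ne y_v$, then $y_v$ lies in the interval of some free $j$. Then $D_v\ge D_j+1$, and by induction
$$|u_v-y_v|\le|\delta_{jv}|\le\frac1q+|u_j-y_j|\le\frac{1+D_j}q .$$
This proves the claim. It follows that $|\delta_{jv}|\le(1+D_j)/q$ for all $j\in N(v)$. Set
$$X_{jv}=\frac{(1+D_j)^2}{q^2\max(s_{jv},1/q)},\qquad \Xi=\sum_v\sum_{j\in N(v)}E\,X_{jv}.$$
Considering separately the cases $s_{jv}\ge1/q$ and $s_{jv}<1/q$, we find that
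$$\delta_{jv}^2/s_{jv}\le X_{jv}\ \text{ if $j$ is free},\qquad |\delta_{jv}|\le2X_{jv}\ \text{ otherwise}. \tag{3.1}$$

There are two errors to bound. The first is that $u$ is not exactly uniform. The map $y\mapsto u$ is a triangular bijection, and $u$ has density $\prod_v1/\varphi_v'(y_v)$. Its relative entropy with respect to the uniform law is therefore
$$\sum_vE\int_0^1-\log\varphi_v'(z)\,dz=\sum_vE\sum_{j\text{ free}}-s_{jv}\log\Big(1-\frac{\delta_{jv}^2}{s_{jv}^2}\Big)\le\frac43\,\Xi .$$
By Pinsker's inequality, the outcome of the shuffle with labels $\lfloor qu_v\rfloor$ has a law within $\sqrt\Xi$ of $K_q(\mathfrak o,\cdot)$.

The second error is that this outcome may differ from $\mathfrak o(y)$. If $j$ is free for $v$, the two agree almost surely on the edge $\{j,v\}$. Otherwise they can disagree only if $u_v$ lies between $y_j$ and $\tau_{jv}$. Given $y_1,\dots,y_{v-1}$, the density of $u_v$ is at most $2$. By (3.1), some edge disagrees with probability at most $4\Xi$. Since $d(q)\le1$, we obtain $d(q)\le5\sqrt\Xi$.

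It remains to estimate $\Xi$. We have
$$\frac1{\max(s_{jv},1/q)}\le4r_v+\frac2{\max(g_{jv},2/q)}=4r_v+2+2\int_{2/q}^1\mathbf 1\{g_{jv}<x\}\,\frac{dx}{x^2}.$$
Lemma 3.3 now gives
$$E\,X_{jv}\le\frac1{q^2}\sum_{k\ge0}(1+k)^2\,2^{-k}\Big(4r_v+2+4r_v(1+2k)\log\frac q2\Big)=O\Big(\frac{r_v\log q}{q^2}\Big).$$
Hence $\Xi=O(q^{-2}\log q\sum_vr_v^2)=O(q^{-2}I\log q)$. ∎

### B. The lower bound

In this part $u$ is uniform on $[0,1)^n$. Write $qu_v=\ell_v+c_v$, where $\ell_v$ is an integer and $c_v\in[0,1)$. We call $c_v$ the *phase* of $v$. Labels and phases are independent and uniform.

Let $P$ be the joint law of $(c,\mathfrak o(u))$, and let $Q$ be the product of its two marginals. By (2.1),
$$\bar d(q)=\|P-Q\|_{\rm TV}. \tag{3.2}$$
So we must show that the orientation is far from independent of the phases. We reveal both, one node at a time, in a suitably chosen order.

Given an ordering of the nodes, let $O_{<v}$ be the restriction of $\mathfrak o(u)$ to the nodes earlier than $v$. Suppose $J$ is a set of $r$ earlier neighbors of $v$. List its elements as $j_1,\dots,j_r$ in increasing order of $u_j$, and put
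$$A_i=\{j_1,\dots,j_i\},\qquad S=\{j\in J:u_j<u_v\}.$$
The points $u_j$, $j\in J$, cut $[0,1)$ into intervals of lengths $g_0,\dots,g_r$. Given all earlier coordinates of $u$, the set $S$ equals $A_i$ with probability $g_i$. Also $E\sum_ig_i^2=2/(r+2)$. Jensen's inequality then shows that, for any function $O$ of the earlier coordinates,
$$H(S\mid O)\ge E\sum_ig_i\log\frac1{g_i}\ge\log\frac{r+2}2\ge\log(r+1)-1. \tag{3.3}$$

The first lemma says that (3.3) is nearly an equality at many nodes. It combines two devices which are classical in counting acyclic orientations, namely degree sequences and random orderings; see [10].

**Lemma 3.4.** *There exist an ordering of the nodes, a set $W$ of nodes and, for each $v\in W$, a set $J_v$ of $r_v\ge1$ earlier neighbors of $v$, such that*
$$\sum_{v\in W}r_v^2\ge\frac I{100},\qquad r_v\le16\,I^{1/3},\qquad H(S_v\mid O_{<v})\le\log(r_v+1)+15,$$
*where $S_v=\{j\in J_v:u_j<u_v\}$.*

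*Proof.* Let $k$ run over those of $1,2,4,\dots$ for which $n_k=|V_k|>0$. Let each node of $V_k$ choose $k$ of its edges inside $V_k$. The chosen edges form a graph $G_k$ on $V_k$ whose degrees satisfy
$$\deg_k(v)\ge k,\qquad\sum_v\deg_k(v)\le2kn_k.$$
Given an ordering, let $r_k(v)$ be the number of earlier neighbors of $v$ in $G_k$. Let $H_k(v)$ be the conditional entropy of the directions of the edges of $G_k$ joining $v$ to earlier nodes, given the directions of the edges of $G_k$ among earlier nodes. By (3.3),
$$e_k(v):=H_k(v)-\log(r_k(v)+1)+1\ge0.$$

An acyclic orientation is determined by its indegrees, as one sees by repeatedly removing a node of indegree zero. The chain rule for entropy therefore gives $\sum_vH_k(v)\le\sum_v\log(\deg_k(v)+1)$. Hence
$$\sum_{v\in V_k}e_k(v)\le n_k+\sum_{v\in V_k}\log\frac{\deg_k(v)+1}{r_k(v)+1}.$$

Now choose one uniformly random ordering of $[n]$, to be used for all $k$. Then $r_k(v)$ is uniform on $\{0,\dots,\deg_k(v)\}$. Since $s!\ge(s/e)^s$, each logarithm in the last sum has mean at most $1$. So the expected number of $v\in V_k$ with $e_k(v)>16$ is at most $n_k/8$. At most $n_k/8$ nodes have $\deg_k(v)>16k$. Finally, $r_k(v)\ge k/2$ with probability at least $\frac12$.

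Call $v\in V_k$ *good for $k$* if $k/2\le r_k(v)\le16k$ and $e_k(v)\le16$. The expected number of such nodes is at least $n_k/4$. Since $\sum_kk^2n_k\ge I/4$, some ordering satisfies
$$\sum_kk^2\,\#\{v\text{ good for }k\}\ge I/16 .$$

Fix this ordering. Let $W$ consist of the nodes which are good for some $k$. For $v\in W$ take the largest such $k$, and let $J_v$ be the set of earlier neighbors of $v$ in $G_k$. The contribution of $v$ to the last sum is at most $\frac43k^2\le\frac{16}3r_v^2$. This gives $\sum r_v^2\ge3I/256$. The bound on $r_v$ follows from (2.2). The entropy bound holds because further conditioning can only decrease $H_k(v)$. ∎

Number the nodes in this order. In the next two lemmas we fix $v\in W$ and use the notation $r,j_i,A_i,g_i,S$ for $J=J_v$. Let $\mathcal F$ be the $\sigma$-field generated by $O_{<v}$ and $c_1,\dots,c_{v-1}$.

For $1\le i\le r$, call the rank $i$ *$\theta$-predictable* if $P(j_i=j\mid\mathcal F)\ge\theta$ for some $j\in J$. This is an event in $\mathcal F$.

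**Lemma 3.5.** *For every $\eta\in(0,1)$ there is $\theta>0$, depending only on $\eta$, such that the expected number of ranks which are not $\theta$-predictable is at most $\eta r$.*

*Proof.* For $A\subseteq J$ let $p(A)=P(S=A\mid O_{<v})$, and put $Y=(r+1)p(S)$. Lemma 3.4 gives $E\log(1/Y)\le15$. By Jensen's inequality,
$$EY=(r+1)\,E\sum_Ap(A)^2\le(r+1)\,E\sum_ig_i^2\le2 .$$
Since $\log_+Y\le Y/2$, it follows that $E\log_+(1/Y)\le16$.

Let $\delta=\eta/24$ and $M=\exp(16/\delta^2)$. Call a set $A$ *heavy* if $p(A)\ge1/(M(r+1))$. By Markov's inequality,
$$\sum_{i=0}^rE\big[g_i\,\mathbf 1\{A_i\text{ is not heavy}\}\big]=P(Y<1/M)\le\delta^2 .$$
Each $g_i$ has density at most $r$, so $P(g_i<\delta/(r+1))\le\delta$. Consequently
$$\sum_{i=0}^rP(A_i\text{ is not heavy})\le2\delta(r+1).$$

Call a heavy set *listed* if there are at most $M/\delta$ heavy sets of its size. There are at most $M(r+1)$ heavy sets in all, so this condition excludes at most $\delta(r+1)$ sizes. Therefore
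$$\sum_{i=0}^rP(A_i\text{ is not listed})\le3\delta(r+1)\le6\delta r .$$

The family of listed sets is $\mathcal F$-measurable, and the pair $(A_{i-1},A_i)$ determines $j_i$. Suppose that, given $\mathcal F$, both sets are listed with probability at least $\frac12$. Then some pair has conditional probability at least $\theta=\delta^2/(2M^2)$, and $i$ is $\theta$-predictable. By Markov's inequality, the expected number of ranks for which this supposition fails is at most $2\cdot2\cdot6\delta r=\eta r$. ∎

The next lemma is the key step. The phase of a predictable neighbor produces a jump in the conditional law of $|S|$, viewed as a function of $c_v$. We show that the jumps at successive ranks cannot cancel.

**Lemma 3.6.** *For every $\eta\in(0,1)$ there are $\beta>0$ and $L$, depending only on $\eta$, with the following property. If $q\ge Lr$, then with probability at least $1-\eta$ the conditional law of $(c_v,|S|)$ given $\mathcal F$ is at total variation distance at least $\beta r/q$ from every law of the form $\mathrm{Unif}[0,1)\times\nu$.*

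*Proof.* All norms below are taken on $[0,1)$. For $1\le i\le r$ put
$$F_i(x)=P(c_{j_i}\le x\mid\mathcal F),\qquad\hat F_i=F_i-\int_0^1F_i,$$
and let $\hat F_0=\hat F_{r+1}=0$.

The phase $c_v$ is uniform and independent of the earlier coordinates of $u$. Given these coordinates and $c_v=x$, the point $u_v$ is uniform among the $q$ points $(k+x)/q$. Exactly $\ell_j+\mathbf 1\{x<c_j\}$ of them lie below $u_j$. Hence, for $1\le i\le r$,
$$P(|S|<i\mid\mathcal F,\ c_v=x)=\frac{E[\ell_{j_i}\mid\mathcal F]+1-F_i(x)}q .$$
It follows that $p_i(x)=P(|S|=i\mid\mathcal F,\ c_v=x)$ satisfies
$$p_i-\int_0^1p_i=\frac{\hat F_i-\hat F_{i+1}}q\qquad(0\le i\le r).$$
For any constant $\nu_i$ we have $\|p_i-\nu_i\|_1\ge\frac12\|p_i-\int p_i\|_1$. The distance in the statement is therefore at least $R/(4q)$, where
$$R=\sum_{i=0}^r\|\hat F_{i+1}-\hat F_i\|_1 .$$
We must bound $R$ below by a multiple of $r$. Take $\theta$ from Lemma 3.5, applied with $\eta/6$. Choose an integer $L$ with $L^{-1/2}\le\eta\theta^2/48$.

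*Case 1: $r<L$.* Let $\alpha=\eta/(2L)$. With probability at least $1-\eta$, all the phases $c_j$, $j\in J$, lie in $[\alpha,1-\alpha]$. These phases are $\mathcal F$-measurable, so $F_1$ then equals $0$ on $[0,\alpha)$ and $1$ on $[1-\alpha,1)$. Thus $R\ge\|\hat F_1\|_1\ge\alpha\ge\alpha r/L$.

*Case 2: $r\ge L$.* Let $\gamma$ be the function of period one which equals $\frac12-x$ on $[0,1)$. For $1\le i\le r$ define
$$\Phi_i(x)=E[\gamma(x-qu_{j_i})\mid\mathcal F].$$
On $[0,1)$ we have $\Phi_i(x)=\hat F_i(x)-x+\frac12$. So consecutive differences of the $\Phi_i$ are terms of $R$.

The function $\Phi_i$ has period one, and $\Phi_i(x)+x$ is nondecreasing on $\mathbb R$. If $i$ is $\theta$-predictable, then $\Phi_i$ has a jump of size at least $\theta$ at some point $x_0$. Then $\Phi_i(x_0+s)-\Phi_i(x_0-s)\ge\theta-2s$ for $s>0$. Integrating over $0<s<\theta/2$ gives
$$\|\Phi_i\|_1\ge\theta^2/4. \tag{3.4}$$

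On the other hand, the average $\bar\Phi$ of the $\Phi_i$ over a block of $L$ consecutive ranks is small. Let $\psi(z)=\int_0^1\gamma(x)\gamma(x+z)\,dx$. This function is even, has period one and mean zero, and satisfies $|\psi|\le\frac1{12}$. Its primitive $\int_0^z\psi$ vanishes at the integers and is bounded by $\frac1{24}$.

For $i\ne i'$, the difference $|u_{j_i}-u_{j_{i'}}|$ has a beta density, which is unimodal and bounded by $r$. The total variation of this density is at most $2r$, so integration by parts gives
$$\big|E\,\psi\big(q(u_{j_i}-u_{j_{i'}})\big)\big|\le\frac r{12q}.$$
By Jensen's inequality, summing over $i,i'$ in the block,
$$E\|\bar\Phi\|_1^2\le E\|\bar\Phi\|_2^2\le\frac1{L^2}\sum_{i,i'}E\,\psi\big(q(u_{j_i}-u_{j_{i'}})\big)\le\frac1{12L}+\frac r{12q}\le\frac1L .$$
Our choice of $L$ now yields
$$P(\|\bar\Phi\|_1>\theta^2/8)\le\eta/6. \tag{3.5}$$

Take $k=\lfloor r/L\rfloor\ge r/(2L)$ disjoint blocks. Call a block *bad* if it contains no $\theta$-predictable rank, or if $\|\bar\Phi\|_1>\theta^2/8$. By Lemma 3.5 and (3.5), the expected number of bad blocks is at most
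$$\frac{\eta r}{6L}+\frac{\eta k}6\le\frac{\eta k}2 .$$
So with probability at least $1-\eta$, at least $k/2$ blocks are not bad.

By (3.4), each such block contains a rank $i$ with $\|\Phi_i-\bar\Phi\|_1\ge\theta^2/8$. By the triangle inequality, the consecutive differences within that block contribute at least $\theta^2/8$ to $R$. Hence $R\ge\theta^2r/(32L)$. ∎

*Proof of Theorem 3.2 (ii).* We may assume $\varepsilon<1$. Take $\beta$ and $L$ from Lemma 3.6, with $\eta=\varepsilon/4$. Suppose first that $q\ge16L\,I^{1/3}$, so that $q\ge Lr_v$ for all $v\in W$.

Apply Lemma 2.1 to the laws in (3.2). Here $Z_v$ consists of $c_v$ and the directions of the edges joining $v$ to earlier nodes. Under $Q$, given $Z_1,\dots,Z_{v-1}$, the phase $c_v$ is uniform and independent of these directions. The pair $(c_v,|S_v|)$ is a function of $Z_v$. Lemma 3.6 therefore shows that, for each $v\in W$,
$$P\Big(h_v<\frac{\beta^2r_v^2}{2q^2}\Big)\le\eta .$$
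By Markov's inequality, with probability at least $1-2\eta$ the nodes at which this event occurs carry at most half of $\sum_Wr_v^2$. In that case $\sum_vh_v\ge\beta^2I/(400q^2)$. Thus
$$1-\bar d(q)\le\frac\varepsilon2+\exp\Big(-\frac{\beta^2I}{400q^2}\Big).$$

Choose $b$ so that $\exp(-\beta^2/(400b^2))\le\varepsilon/2$. Then choose $I_0$ so that $b\sqrt I/2\ge16L\,I^{1/3}$ for all $I\ge I_0$. Every positive integer $q\le b\sqrt I$ has a multiple in $[b\sqrt I/2,\ b\sqrt I]$. Passing to this multiple proves the assertion for $I\ge I_0$. Finally, replace $b$ by $\min(b,I_0^{-1/2})$, which makes the assertion vacuous for $I<I_0$. ∎

### C. Removing the logarithm

For the last estimate we use the leading digits of the labels to break the graph into small pieces. Decomposing according to ties between labels is a familiar step for the whole deck; see [13].

**Lemma 3.7.** *The law of a deck of $s$ cards after an inverse $q$-shuffle, from any fixed order, has relative entropy at most $s^3/q^2$ with respect to the uniform law.*

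*Proof.* Name the cards by their initial positions. By [3], an outcome with $k$ descents has probability $\binom{q+s-1-k}s q^{-s}$. Its density with respect to the uniform law is
$$\Lambda=\prod_{i=0}^{s-1}\Big(1+\frac{i-k}q\Big)\le\exp\Big(\frac sq\Big(\frac{s-1}2-k\Big)\Big).$$
The inequality holds because either all factors are positive or $\Lambda=0$.

Under the uniform law, the descent indicators at odd positions are independent fair bits, and so are those at even positions. Applying the Cauchy–Schwarz inequality to these two groups gives
$$E\Lambda^2\le\cosh(2s/q)^{(s-1)/2}\le e^{s^3/q^2}.$$
The relative entropy is at most $\log E\Lambda^2$. ∎

*Proof of Theorem 3.2 (iii).* Write each label as $q_1\ell'_v+\ell''_v$, with $0\le\ell_v'<q_0$ and $0\le\ell''_v<q_1$. Realize $\pi$ as the law of $\mathfrak o(\ell'+u)$, with the same $\ell'$ and an independent uniform $u$.

Condition on $\ell'$. Edges whose ends have different values of $\ell'$ are oriented alike in the two models. Let $T_v$ be the component containing $v$ in the graph formed by the remaining edges. In the first model, these components undergo independent inverse $q_1$-shuffles, starting from any fixed order of the deck which induces the starting orientation. In the second model they are put in independent uniform orders.

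By Lemma 3.7, the conditional relative entropy is at most $q_1^{-2}$ times the sum of the cubes of the component sizes. This sum equals $\sum_v|T_v|^2$.

Counting rooted plane spanning trees shows that at most $(4\Delta)^{s-1}$ connected sets of size $s$ contain $v$. Hence
$$P(|T_v|=s)\le(4\Delta/q_0)^{s-1}\le2^{1-s},$$
and so $E|T_v|^2\le12$. The inequalities of Pinsker and Jensen give $d(q_0q_1)^2\le6n/q_1^2$. ∎

## 4. Applications

Throughout this section, $a$ and $\varepsilon$ are fixed.

**A. Comparison with the coupling bound.** By (2.2), the cutoff time of any sequence of graphs with $m\to\infty$ lies between $\frac12\log_am$ and $(\frac34+o(1))\log_am$. The bound $\log_am$ of [2] is thus always too large, by a factor between $\frac43$ and $2$. For a $k$-regular graph, Theorem 3.1 (ii) gives
$$t_{\rm mix}(\varepsilon)=\tfrac12\log_an+\log_ak+O(1),$$
whatever the structure of the graph. Every factor in that range therefore occurs.

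**B. Features of a deck.**

**Example 4.1** (Nearby Cards). The graph of Example 1.1 has $\Delta\le2k$ and $kn/2\le m\le kn$. Hence
$$t_{\rm mix}(\varepsilon)=\log_a(k\sqrt n)+O(1),$$
uniformly for $1\le k<n$. At $k=n-1$ this is the mixing time of [3]. ∎

**Example 4.2** (Reference Cards). In Example 1.2 all core numbers equal $k$, so $I=nk^2$. There is a cutoff at $\log_a(k\sqrt n)$, with error $O(\log\log n)$.

For $k=1$ the cutoff is at $\frac12\log_an$. It is suggested in [2, Section 5B] that $\log_an$ is essentially sharp for this graph, on the basis of [1]. The result of [1], however, follows a card under ordinary shuffles. Following a card under inverse shuffles corresponds to watching a fixed position under ordinary ones. For the top position, a saving of one half was found by Conger and Viswanath, as reported in [1]. ∎

**Example 4.3** (Sparse Graphs). Forests, planar graphs and all other families with bounded core numbers have $I\asymp m$. Their cutoff is at $\frac12\log_am$, however large the degrees.

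A small dense part can change the answer. Add to the path on $[n]$ all edges among the first $\lceil n^\alpha\rceil$ nodes, where $0<\alpha<1$. Then $I\asymp n+n^{3\alpha}$, and the cutoff is at $\max(\frac12,\frac{3\alpha}2)\log_an$. For $\frac13<\alpha<\frac12$, it is determined by a vanishing fraction of the edges. ∎

**C. Sharpness of the error term.** Regular graphs attain the lower bound of Theorem 3.1 (i), up to a constant. The following forests attain the upper bound.

**Proposition 4.4.** *Let $G$ be the disjoint union of $N$ stars, each with $2N$ leaves, so that $I=N(2N+1)$. Then $t_{\rm mix}(\varepsilon)$ and $t_{\rm mix}(1-\varepsilon)$ both equal $\frac12\log_a(I\log I)+O(1)$.*

*Proof.* Only the lower bound is needed, and we may take $N$ large. Start from an orientation in which, in each star, $N$ leaves precede the center and $N$ follow it. Suppose that $q\ge N$ and consider one star. Let $Y_1$ and $Y_2$ count the leaves of the two kinds which precede the center in the final orientation. Put
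$$T=\frac{Y_1-Y_2}{Y_1+Y_2+1}.$$

Let $x$ be uniform on $[0,1)$. Under $\pi$, given that the center has coordinate $x$, each leaf precedes it independently with probability $x$. So $T$ has mean zero. Under the shuffle, give the center the label $\ell=\lfloor qx\rfloor$. The two kinds of leaves then have probabilities $(\ell+1)/q$ and $\ell/q$.

Fix one leaf of each kind, and let $Y'$ count the other leaves which precede the center. Then $E[Y'\mid x]\le2Nx+2$. By symmetry and Jensen's inequality, the mean of $T$ under the shuffle is
$$\frac Nq\,E\frac1{Y'+2}\ \ge\ \frac Nq\int_0^1\frac{dx}{2Nx+4}\ \ge\ \frac{\log(N/2)}{2q}.$$

In either model, given $x$, the sum $Y_1+Y_2$ has some mean $\mu\ge2Nx-1$ and variance at most $\mu$. Moreover $E[(Y_1-Y_2)^2\mid x]\le\mu+1$. Split according to whether $Y_1+Y_2<\mu/2$, and use Chebyshev's inequality together with $|T|\le1$. This gives
$$E[T^2\mid x]\le\frac9{\mu+1}\le\frac{18}{2Nx+1}.$$
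Hence $ET^2\le9N^{-1}\log(2N+1)$ in both models.

For any two laws, the Cauchy–Schwarz inequality gives
$$(E_PT-E_QT)^2\le4h(P,Q)\,(E_PT^2+E_QT^2).$$
So the two laws for one star satisfy $h\ge b_0N\log N/q^2$, with $b_0>0$ absolute. The stars are independent in both models, whence
$$1-d(q)\le(1-h)^N\le\exp(-b_0N^2\log N/q^2).$$
This is less than $\varepsilon$ for $N\le q\le b_1N\sqrt{\log N}$, with $b_1$ depending only on $\varepsilon$. For large $N$, every smaller $q$ has a multiple in this range. ∎

**Remark 4.5.** By [2], all forests with $m$ edges give chains with the same eigenvalues and multiplicities. Comparing Proposition 4.4 with Theorem 3.1 (ii) for a perfect matching shows that their mixing times can differ by $\frac12\log_a\log m+O(1)$. So the spectrum does not determine the mixing time up to an additive constant.

## 5. Further questions

Theorem 3.1 bounds the width of the cutoff window by $\frac12\log_a\log I+O(1)$ in general, and by a constant when the maximum and average degrees are comparable. Proposition 4.4 shows that the *location* of the window can move by the full amount allowed. We have not determined whether its *width* is bounded for all graphs.

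Our proofs also use the fact that the labels are uniform. It would be interesting to find the graph invariant which replaces $I$ for biased shuffles. The answer for complete graphs is known from [13].
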